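\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wr}{wr}
\newcommand{\POmega}{\mathrm{P}\Omega}
\newcommand{\M}{\mathrm{M}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}

\title[Derangements of odd prime order]{A short proof of the Burness--Giudici classification of $2'$-elusive groups}
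\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transitive permutation group is $2'$-elusive if its degree is not a power of $2$ and each of its elements of odd prime order fixes a point. Burness and Giudici classified the quasiprimitive and biquasiprimitive groups with this property. We give a short proof that treats both families at once and needs neither their general structure theory nor machine computation. We also supply one example missing from the original statement, and we recover the application to arc-transitive graphs of prime valency.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G\leqs\Sym(\Omega)$ be a finite transitive group of degree at least $2$. A \emph{derangement} is an element with no fixed point. Fein, Kantor and Schacher \cite{FKS} proved that some derangement in $G$ has prime power order. There need not be one of prime order, and $G$ is then called \emph{elusive}. Burness and Giudici \cite{BG} introduced the following variant.

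\begin{Definition}
The group $G$ is \emph{$2'$-elusive} if $|\Omega|$ is not a power of $2$ and every element of odd prime order in $G$ has a fixed point.
\end{Definition}

Suppose that no nontrivial normal subgroup of $G$ has more than two orbits. Then $G$ is \emph{quasiprimitive} if all these subgroups are transitive, and \emph{biquasiprimitive} otherwise. In the second case we fix a nontrivial normal subgroup with two orbits $\Omega_1,\Omega_2$, and write $G^+$ for the subgroup of index two preserving both. The elusive groups in the two families were found by Giudici \cite{G} and by Giudici and Xu \cite{GX}. The main results of \cite{BG} describe the $2'$-elusive ones, and our purpose is to give a simpler proof of these results.

The statements use the notation of Table \ref{tab:main}. Here $p\geqs 7$ is a Mersenne prime, and throughout $r$ denotes the largest square-free divisor of $(p-1)/2$. In each row $J$ is maximal in $T$, and $L$ acts faithfully by conjugation on the set $\Delta$ of $T$-conjugates of $J$, with point stabiliser $J^*$. Whenever we write $T^k\leqs G\leqs L\Wr K$, it is understood that $k\geqs 1$ and that $K\leqs S_k$ is the group induced by $G$ on the factors of $T^k$.

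\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
$$\begin{array}{clllll}\hline
\mbox{Row} & T & L=\Aut(T) & J & J^*=N_L(J) & |\Delta| \\ \hline
1 & \M_{11} & \M_{11} & \PSL_2(11) & \PSL_2(11) & 12\\
2 & {}^2F_4(2)' & {}^2F_4(2) & \PSL_2(25) & \PSL_2(25).2_3 & 2304\\
3 & \PSL_2(p) & \PGL_2(p) & C_p{:}C_{(p-1)/2} & C_p{:}C_{p-1} & p+1\\ \hline
\end{array}$$
\caption{The groups in Theorems \ref{t:prim}--\ref{t:biq}}\label{tab:main}
\end{table}

\begin{Theorem}\label{t:prim}
A finite primitive group $G$ is $2'$-elusive if and only if $T^k\leqs G\leqs L\Wr K$ in the product action on $\Delta^k$, with $K$ transitive and $T$ in row $1$ or $2$ of Table \ref{tab:main}.
\end{Theorem}

\begin{Theorem}\label{t:quasi}
Suppose that $G$ is $2'$-elusive, quasiprimitive and imprimitive, and let $H$ be a point stabiliser. Then $T^k\leqs G\leqs L\Wr K$, with $K$ transitive and $T=\PSL_2(p)$ as in row $3$. There is a nontrivial block system on which $G$ acts faithfully, as in the product action on $\Delta^k$. Furthermore,
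$$(C_p{:}C_r)^k\leqs (H\cap T)^k\leqs H\cap T^k<(C_p{:}C_{(p-1)/2})^k,$$
so $(p-1)/2$ has a repeated prime factor.
\end{Theorem}

\begin{Theorem}\label{t:biq}
Suppose that $G$ is $2'$-elusive and biquasiprimitive, and let $H=G_\alpha$. Then $G$ has exactly one minimal normal subgroup $N$, and $G^+=NH$. We have $N=T^k$ with $T$ nonabelian simple. If $K$ and $K^+$ are the groups induced on the factors by $G$ and $G^+$, then $K$ is transitive and one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $G^+$ is faithful on both orbits and $(G,H)$ is $(\M_{10},A_5)$, $(\PGL_2(9),A_5)$ or $(\Aut(A_6),S_5)$.
\item[{\rm (ii)}] $G^+$ is faithful on both orbits, $T$ is in Table \ref{tab:main}, $G\leqs L\Wr K$ and
$$N_{G^+}(N_\alpha)=G^+\cap(J^*\Wr K).$$
In this case put $P=J^k$.
\item[{\rm (iii)}] $G^+$ is faithful on neither orbit, $T$ is in Table \ref{tab:main} and $G\leqs L\Wr K$. Also $k$ is even, $|K:K^+|=2$, the group $K^+$ has two orbits of length $k/2$, and
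$$G^+=G\cap(L\Wr K^+),\qquad N_{G^+}(N_\alpha)=G^+\cap\big(((J^*)^{k/2}\times L^{k/2}){:}K^+\big).$$
In this case put $P=J^{k/2}\times T^{k/2}$.
\end{itemize}
In {\rm (ii)} and {\rm (iii)} the stabilisers are as follows:
\begin{itemize}
\item[{\rm (a)}] In rows $1$ and $2$ we have $N_\alpha=P$ and $H=N_{G^+}(N_\alpha)$. In row $1$ this gives $G=\M_{11}\Wr K$, $|K:K^+|=2$ and $H=P{:}K^+$.
\item[{\rm (b)}] In row $3$ we have $P_0\leqs N_\alpha<P$ and $H<N_{G^+}(N_\alpha)$, where $P_0$ is obtained from $P$ by replacing each factor $J$ with $C_p{:}C_r$.
\end{itemize}
Conversely, all the groups described in {\rm (i)} and {\rm (a)} are $2'$-elusive and biquasiprimitive.
\end{Theorem}

\begin{Remark}
These are Theorems 1--3 of \cite{BG}. Two points should be noted when comparing with the arXiv version of that paper, whose numbering we use.
\begin{itemize}
\item[(a)] The example $(\PGL_2(9),A_5)$ of degree $12$ is missing from Theorem 3(b)(i) there.
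\item[(b)] The pairs $(A_n,A_{n-1})$ with $n$ a power of $2$, which occur in Theorem \ref{t:simple} below, are missing from Theorem 2.1 there. They lead to no further $2'$-elusive groups.
\end{itemize}
\end{Remark}

We also reprove \cite[Theorem 5]{BG}. The \emph{standard double cover} of a graph $\Sigma$ is the bipartite graph on $V\Sigma\times\{0,1\}$ in which $(u,0)$ is joined to $(v,1)$ when $u$ is joined to $v$ in $\Sigma$.

\begin{Theorem}\label{t:graph}
Let $G\leqs\Aut(\Gamma)$ be arc-transitive, where $\Gamma$ is a finite connected graph of prime valency $d$. Suppose that $G$ is quasiprimitive or biquasiprimitive on $V\Gamma$. Then $G$ has a derangement of odd prime order, or $|V\Gamma|$ is a power of $2$, or one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $d=11$, $G=\M_{11}$ and $\Gamma=K_{12}$;
\item[{\rm (ii)}] $d=p$ is a Mersenne prime, $G=\PSL_2(p)$ or $\PGL_2(p)$, and $|V\Gamma|=(p^2-1)/2s$, where $s$ is a multiple of $r$ and a proper divisor of $(p-1)/2$;
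\item[{\rm (iii)}] $d=p$, $G=\PGL_2(p)$ and $|V\Gamma|=(p^2-1)/s$, with $p,s$ as in {\rm (ii)}, and $\Gamma$ is the standard double cover of a graph in {\rm (ii)}.
\end{itemize}
\end{Theorem}

The proof in \cite{BG} handles simple groups by combining the seven tables \cite[Tables 10.1--10.7]{LPS} with the case analyses in \cite{BGW,G}. It then gives separate reductions for quasiprimitive groups, for biquasiprimitive groups with $G^+$ faithful on its orbits, and for the remaining biquasiprimitive groups. These draw on \cite{GX} and on Praeger's structure theorem \cite{P03}.

We replace the three reductions by Lemma \ref{l:key}. Elements supported on two simple factors are already used in \cite[Lemma 4.2]{BG}, and elements of the form $xx^g$ in \cite[Lemma 4.6]{BG}, following \cite{GX}. The new point is to choose $g\notin G^+$ so that it moves the factor containing $x$. This forces $x$ to fix a point in \emph{each} orbit, whether or not $G^+$ is faithful on its orbits or transitive on the factors.

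The lemma leaves only one question about simple groups: when do two classes of subgroups, related by an automorphism, cover all elements of odd prime order? Here we keep Giudici's idea \cite{G} of starting from the prime divisors of the subgroup. We use one table from \cite{LPS}, and in place of the other six we use the short list of maximal subgroups of odd order in \cite{LS}. One explicit element and a count of conjugacy classes then eliminate the unwanted cases. (Counts of this kind are standard; see \cite[Section 2.1]{H}.) Through these two lists our proof, like the original, depends on the Classification of Finite Simple Groups. It assumes no earlier result on derangements or elusive groups.

\vspace{3mm}

\noindent\textbf{Notation.} All groups are finite. We write $\pi(X)$ for the set of primes dividing $|X|$, and $c_\ell(X)$ for the number of conjugacy classes of subgroups of prime order $\ell$ in $X$. Extensions are written as in the Atlas \cite{atlas}.

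\section{Simple groups}\label{s:simple}

We first state the two lists. In both, $T$ is a nonabelian simple group that is not isomorphic to an alternating group, $M$ is a maximal subgroup of $T$, and the pair $(T,M)$ is given up to isomorphism.

\begin{theorem}[{Liebeck and Saxl \cite[Theorem 2]{LS}}]\label{t:odd}
If $|M|$ is odd, then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $T=\PSL_2(q)$ with $q\equiv 3\pmod 4$, and $M$ is a Borel subgroup;
\item[{\rm (ii)}] $T=\PSL_n(q)$ and $\epsilon=1$, or $T=\PSU_n(q)$ and $\epsilon=-1$, where $n$ is an odd prime, and $M=C_e.C_n$ with $e=(q^n-\epsilon)/((q-\epsilon)\gcd(n,q-\epsilon))$;
\item[{\rm (iii)}] $T$ is $\M_{23}$, ${\rm Th}$, $\mathbb{B}$ or $\mathbb{M}$, and $M$ is among $23{:}11$, $31{:}15$, $47{:}23$, $59{:}29$, $71{:}35$.
\end{itemize}
\end{theorem}

\begin{theorem}[{Liebeck, Praeger and Saxl \cite[Corollary 5 and Table 10.7]{LPS}}]\label{t:lps}
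If $\pi(M)=\pi(T)$, then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $T=\Omega_{2m+1}(q)$ with $m$ even and $(m,q)\ne(2,2),(2,3)$, and $M$ is the stabiliser of a nondegenerate hyperplane of minus type;
\item[{\rm (ii)}] $T=\POmega^+_{2m}(q)$ with $m\geqs 4$ even, and $M$ is the stabiliser of a nonsingular $1$-space;
\item[{\rm (iii)}] $T=\Omega_8^+(2)$ and $M=2^6{:}A_8$ or $A_9$;
\item[{\rm (iv)}] $(T,M)$ is the pair $(T,J)$ in row $1$ or $2$ of Table \ref{tab:main};
\item[{\rm (v)}] $(T,M)$ is in Table \ref{tab:small}.
\end{itemize}
\end{theorem}

The version for maximal subgroups is also recorded in \cite[Theorem 2.2]{BC}. In (i) we allow $q$ to be even, in which case $T\cong\Sp_{2m}(q)$ and $M\cong{\rm O}^-_{2m}(q)$. The subgroups of type $\Sp_2(q^2)$ in $\PSp_4(q)$ are included in (i), through the isomorphism with $\Omega_5(q)$ for odd $q$ and a graph automorphism for even $q$.

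\begin{table}[ht]
\renewcommand{\arraystretch}{1.1}
$$\begin{array}{llccl}\hline
T & M & \ell & c_\ell(M) & \mbox{Some values of $|C_T(x)|$ with $|x|=\ell$}\\ \hline
\PSL_6(2) & 2^5{:}\PSL_5(2) & 3 & 2 & 181440,\ 60480,\ 1080\\
\PSU_3(3) & \PSL_2(7) & 3 & 1 & 108,\ 9\\
\PSU_3(5) & A_7 & 5 & 1 & 250,\ 25\\
\PSU_4(2) & 2^4{:}A_5,\ S_6 & 3 & 1,\ 2 & 648,\ 108,\ 54\\
\PSU_4(3) & \PSL_3(4),\ A_7 & 3 & 1,\ 2 & 5832,\ 972,\ 81\\
\PSU_5(2) & \PSL_2(11) & 3 & 1 & 77760,\ 3888\\
\PSU_6(2) & \M_{22} & 3 & 1 & 77760,\ 46656\\
\PSp_4(7) & A_7 & 7 & 1 & 115248,\ 49\\
\Sp_6(2) & S_8 & 3 & 2 & 2160,\ 648,\ 108\\
G_2(3) & \PSL_2(13) & 3 & 1 & 5832,\ 729\\
\M_{12} & \M_{11},\ \PSL_2(11) & 3 & 1,\ 1 & 54,\ 36\\
\M_{24} & \M_{23} & 3 & 1 & 1080,\ 504\\
{\rm HS} & \M_{22} & 5 & 1 & 500,\ 300\\
{\rm McL} & \M_{22} & 5 & 1 & 750,\ 25\\
{\rm Co}_2 & \M_{23} & 5 & 1 & 3000,\ 600\\
{\rm Co}_3 & \M_{23} & 5 & 1 & 1500,\ 300\\ \hline
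\end{array}$$
\caption{The pairs in Theorem \ref{t:lps}(v)}\label{tab:small}
\end{table}

We have added the last three columns of Table \ref{tab:small}. The values of $c_\ell(M)$ follow from Sylow's theorem, from cycle types, or from \cite{atlas}. The centraliser orders are in \cite{atlas}, apart from two rows. In $\PSL_6(2)$ the centralisers are $\GL_3(4)$, $\GL_1(4)\times\GL_4(2)$ and $\GL_2(4)\times\GL_2(2)$. In $\PSp_4(7)$ we take a transvection and a regular unipotent element.

\begin{theorem}\label{t:simple}
Let $T$ be a nonabelian simple group, $S<T$ and $\sigma\in\Aut(T)$. Suppose that every element of odd prime order in $T$ is $T$-conjugate into $S$ or $S^\sigma$. Then, up to conjugacy, one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $T$ is in row $1$ or $2$ of Table \ref{tab:main} and $S=J$;
\item[{\rm (ii)}] $T$ is in row $3$ and $C_p{:}C_r\leqs S\leqs J$;
\item[{\rm (iii)}] $T=A_n$ and $S=A_{n-1}$, where $n\geqs 8$ is a power of $2$;
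\item[{\rm (iv)}] $T=A_6$, $S\cong A_5$, and $S^\sigma$ is not $T$-conjugate to $S$.
\end{itemize}
In particular, either $S$ is simple or all its Sylow subgroups are cyclic.
\end{theorem}

\begin{proof}
Let $M$ be a maximal subgroup containing $S$. Every odd prime $\ell\in\pi(T)$ divides $|S|$. Each subgroup of order $\ell$ is conjugate into $M$ or $M^\sigma$, and automorphisms preserve centraliser orders. Hence
\begin{equation}\label{e:count}
c_\ell(T)\leqs 2c_\ell(M)\quad\mbox{and}\quad \big|\{|C_T(x)| : x\in T,\ |x|=\ell\}\big|\leqs c_\ell(M).
\end{equation}

\medskip

\noindent\emph{Case 1. $T=A_n$.}

\smallskip

If $n=6$, then $15$ divides $|S|$, so $S\cong A_5$. Since $c_3(A_6)=2$ and $c_3(A_5)=1$, we obtain (iv). Otherwise $\Aut(T)=S_n$, so $S$ contains an element of every cycle type of odd prime order.

Suppose that $S$ fixes a set of size $j$ with $2\leqs j\leqs n/2$. As in \cite{BG}, we use Sylvester's theorem \cite{Syl}: a product of $j$ consecutive integers greater than $j$ has a prime divisor $\ell>j$. Apply this to $n-j+1,\ldots,n$. Then $\ell$ is odd, and a product of $\lfloor n/\ell\rfloor$ disjoint $\ell$-cycles has fewer than $j$ fixed points. It therefore fixes no set of size $j$, a contradiction.

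Thus $S$ has an orbit of length $n$ or $n-1$. It is primitive on this orbit, because by Bertrand's postulate it contains a cycle of prime length greater than $n/2$. It also contains a $3$-cycle, so $S=A_{n-1}$ by Jordan's theorem. Every element of odd prime order in $A_n$ now has a fixed point, so $n$ has no odd prime divisor and (iii) holds.

\medskip

\noindent\emph{Case 2. $T$ is not alternating and $|M|$ is odd.}

\smallskip

We go through Theorem \ref{t:odd}. Part (iii) is impossible, as there $21$ divides $|T|$ but not $|M|$.

In part (ii), $e$ divides $1+\epsilon q+\cdots+(\epsilon q)^{n-1}$. This sum is congruent to $1$, $1$ and $n$ modulo $q$, $q+\epsilon$ and $q-\epsilon$, respectively. Every odd prime divisor of $q(q^2-1)$ divides $|M|=en$, and so equals $n$. Hence $n=3$, and $\PSL_2(q)$ is soluble by Burnside's $p^aq^b$ theorem, so $q\leqs3$. If $q=3$, then $c_3(M)=1$. But elements of order $3$ have centralisers of orders $54$ and $9$ in $\PSL_3(3)$, and $108$ and $9$ in $\PSU_3(3)$, contrary to \eqref{e:count}. This leaves $T=\PSL_3(2)\cong\PSL_2(7)$ and $M=7{:}3$, which also occurs in part (i).

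In part (i), $|M|=q(q-1)/2$ is coprime to $q+1$, so $q+1$ is a power of $2$. Write $q=p^f$ with $p$ prime. As $q\equiv3\pmod4$, the exponent $f$ is odd, so $(q+1)/(p+1)$ is an odd integer. Thus $q=p$ is a Mersenne prime. Since $pr$ divides $|S|$, conclusion (ii) holds.

\medskip

\noindent\emph{Case 3. $T$ is not alternating and $|M|$ is even.}

\smallskip

Now $\pi(M)=\pi(T)$, and we go through Theorem \ref{t:lps}. Every row of Table \ref{tab:small} violates \eqref{e:count}. In part (iv) we have $S=M$, since no proper subgroup of $\PSL_2(11)$ has order divisible by $33$, and none of $\PSL_2(25)$ has order divisible by $39$. In both cases $T$ has a single class of such subgroups \cite{atlas}, so conclusion (i) holds. It remains to exclude parts (i)--(iii).

First suppose that $T$ is neither $\POmega_8^+(q)$ nor $\Sp_4(2^f)$, and let $V$ be the orthogonal module. Then $\sigma$ is induced by a semilinear similarity of $V$ (see \cite[Chapter 2]{KL}), so $M$ and $M^\sigma$ stabilise subspaces of the same kind. As $m$ is even and $q^m\neq 9$, there is an odd prime $\ell$ dividing $q^m-1$. Let $\lambda\in\mathbb{F}_{q^m}$ have order $\ell$. Give $W=\mathbb{F}_{q^m}\oplus\mathbb{F}_{q^m}$ the quadratic form ${\rm Tr}_{\mathbb{F}_{q^m}/\mathbb{F}_q}(ab)$, which has plus type, and define
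$$x:(a,b)\mapsto(\lambda a,\lambda^{-1}b).$$
This isometry has odd order $\ell$, so it lies in $\Omega(W)$, and it has no eigenvalue $\pm1$. In part (ii) take $V=W$; then $x$ fixes no nonsingular $1$-space. In part (i) take $V=W\perp\langle v\rangle$ and let $x$ fix $v$. If $x$ fixes a nondegenerate hyperplane $U$, then it acts trivially on the nonsingular $1$-space $U^\perp$, which complements $U$. Hence $U\supseteq[V,x]=W$, and $U$ has plus type. In both parts $x$ lies in no conjugate of $M$ or $M^\sigma$, a contradiction.

For the two remaining families we find an odd prime $\ell$ with $c_\ell(M)=1$ and $c_\ell(T)\geqs3$, contradicting \eqref{e:count}.

If $T=\Sp_4(q)$ with $q\geqs4$ even, choose a prime $\ell\geqs5$ dividing $q^2-1$. The group $M\cong\SL_2(q^2).2$ has cyclic Sylow $\ell$-subgroups. For $y\in\SL_2(q)$ of order $\ell$, the elements $(y,y)$, $(y,1)$ and $(y,y^2)$ of $\SL_2(q)\times\SL_2(q)<T$ have $2$, $3$ and $4$ distinct eigenvalues. They therefore generate pairwise nonconjugate subgroups.

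If $T=\POmega_8^+(q)$, choose an odd prime $\ell$ dividing $q^2+1$. A Sylow $\ell$-subgroup of $M$ is cyclic: in part (ii) it lies in a subgroup $\Omega_4^-(q)\cong\PSL_2(q^2)$ of $M\cong\Omega_7(q)$, and in part (iii) it has order $5$. Take $x\in\Omega_4^-(q)<T$ of order $\ell$. Its eigenvalues on the natural module are $\mu^{\pm2},\mu^{\pm2q},1,1,1,1$ for some $\mu$ of order $\ell$. On a half-spin module they are $\mu^{\pm1\pm q}$, and none of these is $1$. So triality moves the class of $\langle x\rangle$, and this class lies in an orbit of length $3$.
\end{proof}

\section{Minimal normal subgroups}\label{s:socle}

In this section $G\leqs\Sym(\Omega)$ is $2'$-elusive and either quasiprimitive or biquasiprimitive. In the quasiprimitive case we put $G^+=G$ and $\Omega_1=\Omega$. Fix $\alpha\in\Omega_1$, let $H=G_\alpha$, and let $N$ be any minimal normal subgroup of $G$.

\begin{lemma}\label{l:nonab}
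The group $N$ is nonabelian and $G^+=NH$.
\end{lemma}

\begin{proof}
The orbits of $N$ have length $|\Omega|$ or $|\Omega|/2$, so $N$ is not a $2$-group. If $N$ is abelian, then it has odd prime exponent. Each of its elements then fixes a point, and hence fixes an $N$-orbit pointwise. This makes $N$ a union of at most two proper subgroups, which is impossible. So $N$ is perfect and lies in $G^+$. Having at most two orbits, and only one if $G$ is quasiprimitive, it is transitive on $\Omega_1$.
\end{proof}

Write $N=T_1\times\cdots\times T_k$ with each $T_i\cong T$ simple. Let $H_i=H\cap T_i$, and let $R_i$ be the projection of $N_\alpha$ to $T_i$. Note that $H_i$ is normal in $R_i$.

\begin{lemma}\label{l:key}
Suppose that $G$ is quasiprimitive or $k\geqs2$. Then every $x\in T_i$ of odd prime order fixes a point of $\Omega_1$, and so is $T_i$-conjugate into $H_i$.
\end{lemma}

\begin{proof}
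We may assume that $G$ is biquasiprimitive and $k\geqs 2$. Let $\ell=|x|$. The set $G\setminus G^+$ generates $G$, so it contains an element $g$ with $T_i^g\ne T_i$. Then $xx^g$ has order $\ell$ and so fixes a point. If that point is in $\Omega_2$, then the conjugate $x^{g^{-1}}x$ fixes a point of $\Omega_1$. After replacing $g$ by $g^{-1}$ if necessary, we may therefore assume that $xy$ fixes a point of $\Omega_1$, where $y=x^g\in T_j$ and $j\neq i$. Thus
$$x'y'\in N_\alpha$$
for some $T_i$-conjugate $x'$ of $x$ and some $T_j$-conjugate $y'$ of $y$.

In particular, $x'\in R_i$. As $i$ and $x$ were arbitrary, Theorem \ref{t:simple} applies, with $\sigma=1$, to every projection that is a proper subgroup of its factor. Hence $R_j$ is simple or has cyclic Sylow subgroups. In either case, if its normal subgroup $H_j$ contains one element of order $\ell$, then it contains all the elements of order $\ell$ in $R_j$.

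Suppose that $x$ fixes no point of $\Omega_1$. Then it fixes a point of $\Omega_2$, so $y$ fixes a point of $\Omega_1$ and $\ell$ divides $|H_j|$. Therefore $y'\in H_j$, and so $x'\in N_\alpha$, a contradiction.
\end{proof}

Define
$$I=\{i: H_i\ne T_i\},\qquad P=\prod_{i=1}^k N_{T_i}(H_i).$$
Then $I$ is nonempty, $H$ preserves $I$ and normalises $P$, and $H_1\times\cdots\times H_k\leqs N_\alpha\leqs P$.

\begin{proposition}\label{p:socle}
We have $C_G(N)=1$, so $N$ is the only minimal normal subgroup of $G$ and $G\leqs\Aut(T)\Wr S_k$. Moreover, one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $G$ is biquasiprimitive, $N=A_6$ and $N_\alpha\cong A_5$. The stabilisers in $N$ of points in different orbits are not $N$-conjugate.
\item[{\rm (ii)}] $T$ is in Table \ref{tab:main}, and the factors can be identified with $T$ so that
\begin{equation}\label{e:P}
P=\prod_{i\in I}J\times\prod_{i\notin I}T.
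\end{equation}
In rows $1$ and $2$ we have $N_\alpha=P$. In row $3$ we have $C_p{:}C_r\leqs H_i$ for all $i$, and $N_\alpha<P$. In all three rows,
\begin{equation}\label{e:norm}
N_{G^+}(N_\alpha)=N_{G^+}(P)=PH.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Theorem \ref{t:simple} applies to $H_i<T_i$ for each $i\in I$. Indeed, by Lemma \ref{l:key} we can take $\sigma=1$ unless $G$ is biquasiprimitive and $k=1$, and then we let $\sigma$ be induced by an element of $G\setminus G^+$.

In particular $1<H_i<T_i$ for $i\in I$, so $N_\alpha$ is not normal in $N$. If $C_G(N)\neq1$, then $C_G(N)$ contains a minimal normal subgroup of $G$, which is transitive on $\Omega_1$ by Lemma \ref{l:nonab}. Since $N_\alpha$ centralises this subgroup, it is the kernel of $N$ on $\Omega_1$, a contradiction. Thus $C_G(N)=1$.

Part (iv) of Theorem \ref{t:simple} requires $\sigma\neq1$, and gives (i). Part (iii) gives $N_\alpha=P$ and $|\Omega_1|=n^{|I|}$, which is impossible as $|\Omega|$ is not a power of $2$. In the other two parts $N_{T_i}(H_i)$ is conjugate to $J$ for $i\in I$, which yields \eqref{e:P}. In rows 1 and 2 we have $P=\prod_i H_i=N_\alpha$. In row 3 the index $|N:P|=(p+1)^{|I|}$ is a power of $2$, so $N_\alpha<P$.

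In every row $[P,P]\leqs N_\alpha$, so $PH$ normalises $N_\alpha$. The normaliser of $N_\alpha$ permutes the $H_i$, so it normalises $P$. Finally, $G^+=NH$ and $N_N(P)=P$ give $N_{G^+}(P)=PH$. This proves \eqref{e:norm}.
\end{proof}

\section{Quasiprimitive groups}\label{s:quasi}

Let $T$ be in Table \ref{tab:main}, let $I$ be any nonempty subset of $\{1,\ldots,k\}$, and define $P\leqs N=T^k$ by \eqref{e:P}. An $N$-conjugate of $P$ amounts to a choice of a conjugate of $J$ in each coordinate in $I$. The $N$-class of $P$ is thus identified with $\Delta^I$. On this class, the stabiliser of $I$ in $L\Wr S_k$ acts by conjugation as in the product action. The next argument is that of \cite[Theorem 4.1(e)]{C}.

\begin{lemma}\label{l:product}
In rows $1$ and $2$, every element $x\in L\Wr S_k$ of odd prime order that preserves $I$ has a fixed point on $\Delta^I$.
\end{lemma}

\begin{proof}
Let $\ell=|x|$. The orbits of $x$ on $I$ have length $1$ or $\ell$. On an orbit of length $\ell$, choose a conjugate of $J$ in one factor, and use its images under $\langle x\rangle$ in the others. On a factor that it normalises, $x$ induces an automorphism of order $1$ or $\ell$, which is inner since $|L:T|\leqs2$. By \cite{atlas}, $c_\ell(T)\leqs 1$ and $\pi(J)=\pi(T)$, so this automorphism normalises a conjugate of $J$. Together these choices give a fixed point.
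\end{proof}

\begin{proof}[Proof of Theorems \ref{t:prim} and \ref{t:quasi}]
The groups in Theorem \ref{t:prim} have degree divisible by $3$, so they are $2'$-elusive by Lemma \ref{l:product}.

Now let $G$ be quasiprimitive and $2'$-elusive, so that Proposition \ref{p:socle}(ii) holds. As $G=NH$, the group $H$ is transitive on the factors of $N$. Hence $P=J^k$, and the $H_i$ have the same order. By \eqref{e:norm}, the rule $\alpha^g\mapsto P^g$ defines a $G$-equivariant map from $\Omega$ onto $\Delta^k$ whose fibres have size $|P:N_\alpha|$. The action of $G\leqs L\Wr K$ on $\Delta^k$ is faithful.

In rows 1 and 2 this map is a bijection, and we claim that $G$ is primitive. If $H<X\leqs G$, then $X\cap N>J^k$, so $X\cap N$ projects onto some $T_i$. The nontrivial subgroup $X\cap T_i$ is then normal in $T_i$, so $T_i\leqs X$. Conjugating by $H$ gives $N\leqs X$, and so $X=G$.

In row 3 the fibres form a nontrivial block system, so $G$ is imprimitive. A subgroup of $J$ containing $C_p$ is determined by its order, so the $H_i$ are all the same subgroup of $T$, written $H\cap T$ in Theorem \ref{t:quasi}. The stated inclusions now follow from Proposition \ref{p:socle}, and they force $r\neq(p-1)/2$.
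\end{proof}

\section{Biquasiprimitive groups}\label{s:biq}

\begin{proof}[Proof of Theorem \ref{t:biq}]
The opening assertions follow from Lemma \ref{l:nonab} and Proposition \ref{p:socle}. The set $I$ is invariant under $G^+=NH$, and $K^+$ has index at most $2$ in the transitive group $K$. There are therefore two possibilities.

If $I=\{1,\ldots,k\}$, then the kernel of $G^+$ on $\Omega_1$ contains no $T_i$. It meets $N$ trivially, so it lies in $C_G(N)=1$. Otherwise $|K:K^+|=2$, and $I$ is one of two $K^+$-orbits of length $k/2$, say $I=\{1,\ldots,k/2\}$. Then $G^+=G\cap(L\Wr K^+)$, and $T_k$ acts trivially on $\Omega_1$. In either case the kernel on $\Omega_2$ is conjugate to the kernel on $\Omega_1$.

Suppose that Proposition \ref{p:socle}(ii) holds. The normaliser of $P$ in $L\Wr K^+$ is
$$\Big(\prod_{i\in I}J^*\times\prod_{i\notin I}L\Big){:}K^+,$$
so by \eqref{e:norm} the two possibilities give (ii) and (iii). Since $H=PH$ exactly when $N_\alpha=P$, the proposition also gives (a) and (b). In row 1 we have $L=T$, so $G=T\Wr K$ and $G^+=T\Wr K^+$, which yields the last part of (a).

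Suppose instead that Proposition \ref{p:socle}(i) holds. There are two classes of subgroups $A_5$ in $A_6$, and each has stabiliser $S_6$ in $\Aut(A_6)$. So $G\not\leqs S_6$, $G^+=G\cap S_6$ and $H=N_{G^+}(N_\alpha)$. This gives the three pairs in (i).

We turn to the converse. Each group in (i) has degree $12$, and its socle has two orbits. It has a single class of subgroups of order $3$ and a single class of order $5$, and $15$ divides $|H|$. So it is biquasiprimitive and $2'$-elusive.

For a group in (a), we have $N=T^k\leqs G\leqs L\Wr K$ with $K$ transitive, a subgroup $G^+$ of index two preserving $I$, and $H=N_{G^+}(P)$. Then $N$ is the only minimal normal subgroup of $G$, and $H\cap N=P\ne N$, so $G$ is faithful on the cosets of $H$. As $G^+$ preserves the $N$-class of $P$, we have $G^+=NH$. Thus $N$ has two orbits and $G$ is biquasiprimitive. One of these orbits is $\Delta^I$ as a $G^+$-set, so its length is divisible by $3$. Every element of odd order lies in $G^+$, and so $G$ is $2'$-elusive by Lemma \ref{l:product}.
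\end{proof}

\section{Arc-transitive graphs of prime valency}\label{s:graphs}

The reduction to a simple socle below uses the standard argument on normal subgroups of locally primitive groups; compare \cite[Lemma 1.6]{P85}.

\begin{proof}[Proof of Theorem \ref{t:graph}]
We may assume that $G$ is $2'$-elusive on $\Omega=V\Gamma$, and we use the notation of Section \ref{s:socle}. Write $\Gamma(v)$ for the neighbourhood of $v$. If $G$ is biquasiprimitive, then some edge, and hence every edge, joins $\Omega_1$ to $\Omega_2$. If $G$ is quasiprimitive, then $\Gamma$ is not bipartite, since $N$ is perfect and transitive.

If $Y\leqs G$ and $Y_\alpha\neq1$, then by connectivity some $Y_v$ acts nontrivially on $\Gamma(v)$. Also, a nontrivial normal subgroup of a transitive group of prime degree is transitive. Taking $Y=N$, we see that $N_v$ is transitive on $\Gamma(v)$ for every $v$.

Suppose that $k\geqs2$. In case (iii) of Theorem \ref{t:biq}, the factors outside $I$ fix $\alpha$ and those in $I$ act trivially on $\Omega_2$. So $N_\alpha$ is transitive on $\Omega_2$, and $d=|\Omega_2|$ is a multiple of $|\Delta|$. This is impossible, as $4$ divides $|\Delta|$. In case (ii), take $Y=T_1$. Then $Y_v$ is transitive on $\Gamma(v)$ for all $v$ in some $N$-orbit, so two vertices with a common neighbour in that orbit lie in the same $Y$-orbit. By connectivity and the first paragraph, $Y$ is transitive on some $N$-orbit. Thus $N=T_1N_w$ for a vertex $w$. But $N_w$ projects to a proper subgroup of $T_2$, a contradiction.

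Hence $N=T$, and $S=N_\alpha$ has a subgroup of prime index $d$. This excludes $S=\PSL_2(25)$. If $S=\PSL_2(11)$, then $d=11$, $G=\M_{11}$ and $|\Omega|=12$, so (i) holds. If $S\cong A_5$, then $d=5$ and $S$ fixes the sixth vertex of $\Omega_2$, contrary to Proposition \ref{p:socle}(i).

This leaves $T=\PSL_2(p)$ and $S=C_p{:}C_s<J$, where $r$ divides $s$. Each $T_v$ has a unique subgroup $U_v$ of order $p$. If $U_\alpha$ were trivial on $\Gamma(\alpha)$, then $U_v=U_w$ for all adjacent $v,w$, and $U_\alpha$ would fix every vertex. So $U_\alpha$ is transitive on $\Gamma(\alpha)$ and $d=p$. Since $|T:S|=(p^2-1)/2s$, we obtain (ii) if $G$ is quasiprimitive.

If $G$ is biquasiprimitive, then $G=\PGL_2(p)$. All subgroups of order $ps$ in $T$ are conjugate, so we may identify both $\Omega_1$ and $\Omega_2$ with the set of right cosets of $S$ in $T$. There is a double coset $D=StS$ such that $Sx\in\Omega_1$ is adjacent to $Sy\in\Omega_2$ exactly when $yx^{-1}\in D$. We have $t\notin J$, because $J$ normalises $S$ and $d>1$. Take $J$ to be upper triangular. By the Bruhat decomposition, $U_\alpha tU_\alpha$ contains the image of an antidiagonal matrix, which is an involution. Hence $D=D^{-1}$. The same adjacency rule therefore defines a $T$-arc-transitive graph $\Sigma$ of valency $p$ on the cosets of $S$, and $\Gamma$ is its standard double cover. As $\Gamma$ is connected, so is $\Sigma$, and (iii) holds.
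\end{proof}

\end{document}
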